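\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz,hyperref}
\tikzset{int/.style={circle,draw,fill,inner sep=1.4pt,outer sep=0pt}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The length of cancellations in hairy graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Zivkovi\'c proved that the hairy graph complex $\HGC_{-1,n}$ with the extra differential is almost acyclic, so that hairy graph cohomology classes cancel in pairs in a spectral sequence. We show that a cancellation in weight $f\geq3$ has length at most $(f-1)/2$. For even $n$ this length is attained in every odd weight by exactly one pair, which we write down. Hence the spectral sequence does not degenerate on any finite page. For odd $n$ we show that its second page grows super-exponentially. The main tool is a second kind of hairs, which gives an explicit homotopy.
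\end{abstract}

\maketitle

\section{Introduction}

A graph complex is spanned by graphs of a prescribed kind, and its differential $\delta$ splits a vertex in two. We deal with Kontsevich's complexes $\GC_n$, which control deformations of the $E_n$ operads \cite{grt}, and with the hairy graph complexes $\HGC_{m,n}$, whose graphs have external legs and which describe spaces of long embeddings \cite{FTW}. Up to degree shifts these complexes depend only on the parities of $m$ and $n$. Their cohomology is largely unknown.

Khoroshkin, Willwacher and \v Zivkovi\'c \cite{DGC1,DGC2} study this cohomology by adding to $\delta$ an extra differential that makes the complex almost acyclic. The classes of $\delta$ then cancel in pairs in a spectral sequence. On hairy graphs there are two such spectral sequences, and using them alternately produces new classes from old ones. This is the ``waterfall mechanism'' of \cite{DGC2}. For odd $m$ the first spectral sequence comes from the operation $\Delta$ that turns a hair into an edge, and it rests on the following result, conjectured in \cite{DGC2}.

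\begin{thm}[{\v Zivkovi\'c \cite[Theorem 1.1]{DGC3}}]\label{thm:old}
The complex $(\HGC_{-1,1},\delta+\Delta)$ is acyclic. The cohomology of $(\HGC_{-1,0},\delta+\Delta)$ is spanned by the class of the graph $\sigma_3$ with one vertex and three hairs.
\end{thm}

The theorem gives every other class a partner, but it does not say where the partner is. A class with $g$ loops and $h$ hairs cancels on some page $E_r$, against a class with $g\pm r$ loops and $h\mp r$ hairs. We call $r$ the \emph{length} of the cancellation. The \emph{weight} $f=g+h-1$ is the same for both classes, and we write $E_r(f)$ for the part of $E_r$ of weight $f$. Turchin and Willwacher \cite{TW2} showed that in the second spectral sequence on $\HGC_{n,n}$ all lengths are $1$. For the first spectral sequence the lengths are left undetermined in \cite{DGC2}, apart from what can be read from computer tables.

\smallskip
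{\bf Problem:} How long are the cancellations in Theorem \ref{thm:old}? Does the spectral sequence degenerate on a fixed page?
\smallskip

Let $\chi$ add a hair in all possible ways. Let $\gamma_{2k+1}\in\GC_0$ be a cocycle corresponding to the Deligne--Drinfeld element of weight $2k+1$ (see \ref{ss:simple}). Our main result is the following refinement of Theorem \ref{thm:old}.

\begin{thm}\label{thm:main}
\begin{enumerate}\item[]
\item For every $n$ and $f\geq 3$ we have $E_r(f)=0$ for $r>(f-1)/2$. Thus a $(\delta+\Delta)$-cocycle of weight $f$ with at most $p$ hairs is the coboundary of an element with at most $p+\lfloor (f-1)/2\rfloor$ hairs.
\item For even $n$ the bound is attained in every odd weight. For each $k\geq1$ the space $E_k(2k+1)$ is two-dimensional. It is spanned by the sum $\xi_k$ of trivalent graphs with $k+1$ loops and $k+1$ hairs given in \eqref{eq:xi}, and by the one-hair class $\chi\gamma_{2k+1}$. The differential $d_k$ sends the former to a non-zero multiple of the latter.
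\item For odd $n$ and every $g\geq 2$,
\[
\sum_{f=g}^{2g-1}\dim E_2(f)\;\geq\;\dim H\big(\GC_1^{g\text{-loop}}\big)-1 .
\]
In particular, for every $0<C<(2\pi e)^{-1}$ the left-hand side is at least $(Cg)^g-1$ for all large even $g$.
\end{enumerate}
\end{thm}

So for even $n$ and $f\geq3$, the longest cancellation of weight at most $f$ has length exactly $\lfloor (f-1)/2\rfloor$. For neither parity does the spectral sequence degenerate at $E_2$.

Part (1) is a degree count once the right vanishing range is known. The main work is in part (2). It comes from a comparison with the case of even $m$, where the deformed differential of \cite{DGC2} is $\delta+J$, and $J$ joins several hairs into one. A graph with one hair can be regarded as an element of either $\HGC_{0,n}$ or $\HGC_{-1,n}$.

\begin{thm}\label{thm:half}
Let $a$ be a homogeneous $\delta$-cocycle with one hair, and let $s\geq1$. If $a=(\delta+J)b$ in $\HGC_{0,n}$ and $b$ has at most $s+1$ hairs, then $a=(\delta+\Delta)\bar y$ in $\HGC_{-1,n}$ for an element $\bar y$ with at most $s/2+1$ hairs. The element $\bar y$ is given explicitly by \eqref{eq:y}.
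\end{thm}

Two questions remain open. For even $n$ we do not determine the maximal length in an individual even weight. For odd $n$ we do not know whether the lengths are bounded.

The closest earlier results concern other differentials. In \cite{DGC1} the wheel classes of the hairless complex are shown to cancel the loop classes after $2k$ pages, and Tomorad and \v Zivkovi\'c \cite{TZ} recently proved that the odd pages carry no hairless cancellations. For even $m$, an explicit primitive of $\chi\gamma$ is given in \cite[Proposition 2]{DGC2}.

Our method is to allow two kinds of hairs at once, the second kind being edges to a special vertex. The resulting complex is built from the internally connected graphs of \v Severa and Willwacher \cite{SW}, taken in the graph model of Campos and Willwacher \cite{CW} for the sphere. It is close in spirit to the comparison of closed and punctured manifolds by Felder, Naef and Willwacher \cite[Theorem 1]{FNW}. It yields a short proof of Theorem \ref{thm:old}, which we include because we need the homotopy that it provides.

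\subsection*{Structure of the paper}
Section \ref{s:background} fixes the notation. Section \ref{s:X} introduces the complex with two kinds of hairs and its contracting homotopy. Section \ref{s:upper} proves the upper bounds, that is, Theorem \ref{thm:main}(1) and Theorem \ref{thm:half}. Sections \ref{s:even} and \ref{s:odd} prove parts (2) and (3). Arguments that follow known patterns are collected in Appendix \ref{app:standard}, and computations with signs in Appendix \ref{app:technical}.

\section{Background and definitions}\label{s:background}

\subsection{General notation}
The ground field $\K$ has characteristic zero, and $n\in\{0,1\}$. We write graphs as monomials, so that all signs come from the Koszul rule. Partial derivatives act from the left.

For a finite non-empty set $V$ of vertices, consider the free supercommutative algebra generated by
\[
\theta_i \ \text{(vertices) and }\ \omega_i\ \text{(hairs), of parity } n,\qquad
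\phi_{ij}=(-1)^n\phi_{ji}\ \text{(edges), of parity } n+1,
\]
where $i,j\in V$ and $i\neq j$. A \emph{graph} is a monomial that contains each $\theta_i$ exactly once. Graphs that differ by a renaming of vertices are identified. There are no tadpoles. For $n=0$ there are no multiple edges either, and we omit the $\theta_i$.

We also use hairs of other \emph{colours}. A colour $u$ has a parity and contributes generators $u_i$ of that parity. Valences always count hairs. For a connected graph with $v$ vertices, $e$ edges and $h$ hairs of any colours, the \emph{loop order}, the \emph{weight} and the \emph{defect} are
\begin{equation}\label{eq:numbers}
g=e-v+1,\qquad f=g+h-1,\qquad \kappa=\sum_{i\in V}(\mathrm{val}(i)-3)=f+g-1-v=2f-h-v .
\end{equation}

\subsection{Hairy graph complex}
The complexes $\GC_n$ and $\HGC_{-1,n}$ are spanned by connected graphs with at least trivalent vertices, having no hairs, respectively at least one hair $\omega$. Since $\kappa\geq0$, each weight is finite-dimensional. All our differentials preserve the weight, except $\chi$ in Section \ref{s:odd}.

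Let $*$ denote a new vertex. For $x\in V$ let $s_x$ be the algebra map that sends $\phi_{xj}\mapsto\phi_{xj}+\phi_{*j}$ and $u_x\mapsto u_x+u_*$ for every colour $u$, and fixes the other generators. The standard differential is
\begin{equation}\label{eq:delta}
\delta=\sum_{x\in V}\theta_*\phi_{*x}\Big(\tfrac12 s_x-1-\sum_u u_*\pd{u_x}\Big).
\end{equation}
The last two terms remove the splittings in which one of the two vertices receives nothing, or only one hair. The splittings in which it receives only one edge cancel in pairs, one coming from each end of that edge. So on our complexes $\delta$ is the sum of all splittings into two at least trivalent vertices.

\subsection{Extra differential}
The operation of \cite{DGC2} that reconnects a hair to another vertex is the odd derivation
\[
\Delta=\sum_{i\neq j}\phi_{ij}\pd{\omega_i}.
\]
In $\HGC_{-1,n}$ hairless terms are set to zero. These are the definitions of \cite{DGC3}, except that we write new vertices and edges first instead of last. This changes the operators only by signs depending on $v$, $e$ and $h$, and does not affect any of the statements. We also put $\chi=\sum_i\omega_i$, acting by left multiplication.

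\subsection{Some simple graphs}\label{ss:simple}
Let $n=0$ and $k\geq1$. The wheel $W_{2k+1}$ consists of a cycle of length $2k+1$ and a hub joined to all vertices of the cycle. Let $\hat W_{2k+1}$ be the wheel with a hair on the hub. It is non-zero, because each of its symmetries permutes the rim edges and the spokes with the same sign.

By \cite[Proposition 9.1]{grt} there is a cocycle $\gamma_{2k+1}\in\GC_0$ with $2k+1$ loops and $2k+2$ vertices in which $W_{2k+1}$ has a non-zero coefficient. This is all we use about $\gamma_{2k+1}$. On hairless graphs $\chi$ commutes with $\delta$. So $\chi\gamma_{2k+1}$ is a $\delta$-cocycle in which $\hat W_{2k+1}$ has a non-zero coefficient.

A vertex with one hair and two edges is called a \emph{bead}. We write
\[
\beta_{ij}=\omega_b\,\phi_{ib}\,\phi_{bj}=-\beta_{ji}
\]
for an edge from $i$ to $j$ subdivided by a bead $b$. In a product, every factor $\beta_{ij}$ has a bead of its own. Put
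\begin{equation}\label{eq:xi}
\xi_k=\beta_{2k,1}\,\phi_{12}\phi_{23}\cdots\phi_{2k-1,2k}\;\Pf\big(\beta_{ij}\big)_{1\leq i,j\leq 2k}.
\end{equation}
This is the signed sum of all chord diagrams with $k$ chords, with one bead on each chord and one on the circle. See Figure \ref{fig:graphs}.

\begin{figure}[h]
\[
\begin{tikzpicture}[baseline=-.6ex,scale=.8]
\draw (0,0) circle (1);
\foreach \a in {18,90,162,234,306} {\node[int] at (\a:1) {};}
\node[int] at (0,.309) {};
\node[int] at (0,-.35) {};
\draw (90:1)--(90:1.3) (162:1)--(18:1) (0,.309)--(0,.6)
      (234:1)--(0,-.35)--(306:1) (0,-.35)--(0,-.05);
\end{tikzpicture}
\qquad\qquad\qquad
\begin{tikzpicture}[baseline=-.6ex,scale=.8]
\draw (0,0) circle (1);
\foreach \a in {18,90,162,234,306} {\node[int] at (\a:1) {}; \draw (0,0)--(\a:1);}
\node[int] at (0,0) {};
\draw (0,0)--(0,-.4);
\end{tikzpicture}
\]
\caption{\label{fig:graphs}One of the three terms of $\xi_2$, and the graph $\hat W_5$.}
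\end{figure}

\subsection{The spectral sequence}
In a fixed weight the cohomological degree of $\HGC_{-1,n}$ equals $v-h$ up to a constant. The filtration by the number of hairs gives a spectral sequence with $E_1=H(\HGC_{-1,n},\delta)$ and
\begin{equation}\label{eq:dr}
d_r:E_r^{g,h,v}\longrightarrow E_r^{g+r,\,h-r,\,v+1-r}.
\end{equation}
By \eqref{eq:numbers}, $d_r$ raises the defect by $2r-1$. In particular no class of defect $0$ is hit by a differential. The class of a one-hair $\delta$-cocycle $a$ vanishes in $E_r$ if and only if $a$ is the $(\delta+\Delta)$-coboundary of an element with at most $r$ hairs.

\section{A second kind of hairs}\label{s:X}

\subsection{Joining hairs}
Let $z$ be a colour of parity $n+1$. We think of a hair $z_i$ as an edge $\phi_{i\infty}$ to a special vertex $\infty\notin V$, although we keep counting it as a hair in \eqref{eq:numbers}. Put
\[
\tau=\sum_{i\in V}\phi_{i*}\pd{z_i},\qquad J_l=\theta_*z_*\frac{\tau^l}{l!},\qquad J=\sum_{l\geq2}J_l .
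\]
So $J_l$ attaches $l$ of the $z$-hairs to a new vertex and gives that vertex a new $z$-hair. This is the splitting of $\infty$. Hence $\delta+J$ is the usual vertex splitting differential on graphs with one special vertex, and it squares to zero. On graphs that have only $z$-hairs we obtain the complex $(\HGC_{0,n},\delta+J)$ of \cite[Section 3]{DGC2}.

\begin{defi}
Let $U$ be a finite set of colours other than $z$, called \emph{passive}. The complex $(\Y_U,\delta+J)$ is spanned by connected graphs with at least trivalent vertices, any number of passive hairs, and $h_z\geq1$ hairs of colour $z$. The \emph{excess} of such a graph is $g+h_z-1$.
\end{defi}

The differential preserves the excess and the number of hairs of each passive colour. The following proposition is proved in Appendix \ref{app:standard}.

\begin{prop}\label{prop:Y}
The complex $(\Y_U,\delta+J)$ is acyclic in every positive excess.
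\end{prop}

\subsection{The complex with both colours}
Let $\X_n$ be spanned by connected graphs with at least trivalent vertices and with hairs of colours $\omega$ and $z$, modulo hairless graphs. Define two odd derivations that change the colour of a hair, and the total differential:
\[
Z=\sum_i z_i\pd{\omega_i},\qquad R=\sum_i\omega_i\pd{z_i},\qquad d=\delta+J+\Delta+Z .
\]
Lemma \ref{lem:d2} shows that $d^2=0$. We grade $\X_n$ by $v-h_\omega$, where $h_\omega$ is the number of $\omega$-hairs. Then $d$ has degree $1$ and $R$ has degree $-1$. The graphs with a $z$-hair span a subcomplex, so there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow(\Y_{\{\omega\}},d)\longrightarrow(\X_n,d)\longrightarrow(\HGC_{-1,n},\delta+\Delta)\longrightarrow0 .
\end{equation}
We denote the projection by $y\mapsto\bar y$.

\begin{prop}\label{prop:homotopy}
Let $N$ multiply a graph by its number of hairs. The operator $P=dR+Rd$ on $\X_n$ equals
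\[
P=N+\Delta'+\sum_{l\geq2}J'_l,\qquad \Delta'=\sum_{i\neq j}\phi_{ij}\pd{z_i},\qquad J_l'=(-1)^n\theta_*\omega_*\frac{\tau^l}{l!}.
\]
It is invertible, and $P^{-1}$ does not decrease the defect. Every cocycle $c\in\X_n$ satisfies $c=d\big(RP^{-1}c\big)$.
\end{prop}
\begin{proof}
The derivation $R$ commutes with $s_x$, anticommutes with the odd factor $\theta_*\phi_{*x}$, and preserves valences. Hence $\delta R+R\delta=0$. Evaluating on generators gives $ZR+RZ=N$ and $\Delta R+R\Delta=\Delta'$. Since $R$ commutes with $\tau$, we have $J_lR+RJ_l=R(\theta_*z_*)\,\tau^l/l!=J'_l$. This proves the formula.

The operator $N$ is invertible and preserves the loop order. The operators $\Delta'$ and $J'_l$ raise the loop order, which is bounded in each weight. So $P$ is invertible. The operators $N$, $\Delta'$ and $J_l'$ raise the defect by $0$, $1$ and $l-2$ respectively. Hence $P$ preserves the finite-dimensional span of graphs of a given weight and of defect at least $\kappa$, and so does $P^{-1}$. Finally, $P$ commutes with $d$, so $dRP^{-1}c=c-RP^{-1}dc=c$.
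\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:old}]
The middle term of \eqref{eq:ses} is acyclic, so the connecting map is an isomorphism. Filter $\Y_{\{\omega\}}$ by the number of $\omega$-hairs. The first differential is $\delta+J$. By Proposition \ref{prop:Y} only excess $0$ contributes, that is, trees with one $z$-hair, on which $J=0$. By Lemma \ref{lem:trees} the only possible class is a single vertex with hairs $z,\omega,\omega$. This graph is zero for $n=1$, and it equals $\frac13 d\sigma_3$ for $n=0$.
\end{proof}

\section{Upper bounds for the length}\label{s:upper}

\subsection{All classes}
Lemma \ref{lem:vanishing} says that $E_1^{g,h,v}$ with $g\geq1$ vanishes for $v<f$. If $h\leq2$ and $f\geq3$, it also vanishes for $v=f$.

\begin{prop}\label{prop:bound}
Suppose that $d_r\neq0$ in weight $f\geq3$. Then $2r\leq f-1$. If $2r=f-1$, the image of $d_r$ lies in the part with one hair and $f+1$ vertices.
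\end{prop}
\begin{proof}
Consider a non-zero component of $d_r$. Let its source have defect $\kappa\geq0$, and let its target have $p$ hairs and $v$ vertices. Computing the defect of the target in two ways gives $\kappa+2r-1=2f-p-v$, that is,
\[
2r=f+1-\kappa-\big(p+(v-f)\big).
\]
The target has loop order at least $r\geq1$. So $v-f\geq0$, and $v-f\geq1$ if $p\leq2$. Therefore $p+(v-f)\geq2$, with equality only for $p=1$ and $v=f+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The spectral sequence converges to zero in weight $f\geq3$, and $d_r=0$ for $r>\ell:=\lfloor(f-1)/2\rfloor$. So $E_{\ell+1}(f)=0$.

Let $a$ be a cocycle with at most $p$ hairs, and choose a primitive $y$ whose maximal number of hairs $q$ is as small as possible. If $q>p+\ell$, then $y$ defines an element of $E_{\ell+1}(f)=0$. So $y$ is the sum of a coboundary and an element with fewer than $q$ hairs, contrary to the choice of $y$.
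\end{proof}

\begin{rem}
For odd $n$, Naef and Willwacher \cite[Section 3]{NW} have shown that the one-hair cohomology with $f\geq3$ loops and $f+1$ vertices vanishes unless $f\in\{3,6\}$. Together with Proposition \ref{prop:bound} this improves the bound to $2r\leq f-2$ for odd $n$ and $f\geq4$.
\end{rem}

\subsection{One hair}
Let $a\in\HGC_{-1,n}$ be a $\delta$-cocycle with one hair, $v$ vertices and weight $f$. In $\X_n$ we have $da=Za$, which is the same element with its hair recoloured to $z$. It is a cocycle of excess $f\geq1$. By Proposition \ref{prop:Y} there is an element $b$ of weight $f$, with $v-1$ vertices and only $z$-hairs, such that $(\delta+J)b=Za$. Then $a-b$ is a cocycle in $\X_n$. Put
\begin{equation}\label{eq:y}
y=RP^{-1}(a-b).
\end{equation}
Proposition \ref{prop:homotopy} gives $dy=a-b$, and hence $(\delta+\Delta)\bar y=a$.

The degree of $y$ is $v-2$. So a term of $\bar y$ with $r+1$ hairs has $v+r-1$ vertices, and by \eqref{eq:numbers} its defect is
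\begin{equation}\label{eq:defy}
2f-2r-v .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:half}]
We may take $b$ homogeneous as above. If it has at most $s+1$ hairs, then all its terms have defect at least $2f-s-v$. So does $a$, whose defect is $2f-1-v$. Neither $R$ nor $P^{-1}$ decreases the defect, so the same bound holds for $\bar y$. Comparing with \eqref{eq:defy} gives $2r\leq s$.
\end{proof}

\section{Hairy complex, odd edges and even hairs}\label{s:even}

In this section $n=0$ and $f=2k+1$ with $k\geq1$. By Proposition \ref{prop:bound} we need to study the $\delta$-cocycles $a$ with one hair and $2k+2$ vertices. Let $\mu(a)$ be the coefficient of $\hat W_{2k+1}$ in $a$. Choose $b$ and $y$ as in \eqref{eq:y}. We compute the part of $b$ with the most hairs, then the part of $\bar y$ with the most hairs, and finally we show that the latter is not exact.

\subsection{The leading terms}
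Consider the cycle with a $z$-hair on each vertex,
\[
w=\phi_{01}\phi_{12}\cdots\phi_{2k,0}\;z_0z_1\cdots z_{2k}.
\]

\begin{lemma}\label{lem:b}
We have $b=\pm\mu(a)\,w+b'$, where every term of $b'$ has positive defect and at most $2k$ hairs.
\end{lemma}
\begin{proof}
The element $b$ has $f$ vertices. So a term of loop order $g$ has defect $g-1$ and $2k+2-g$ hairs. It follows that $g\geq1$, and that the terms with $g=1$ are trivalent. Since $z$ is odd, no vertex carries two hairs. A trivalent one-loop graph with this property has no trees attached to its cycle, so it is $\pm w$.

To find the coefficient of $w$, compare the coefficients of $Z\hat W_{2k+1}$ in $(\delta+J)b=Za$. Every edge of the wheel lies in a triangle, so contracting it creates a double edge. Hence $Z\hat W_{2k+1}$ does not occur in $\delta b$. If it occurs in $J\Gamma$ for a graph $\Gamma$, then the new vertex is the hub, and so $\Gamma=\pm w$. Finally, $J_{2k+1}w=\pm Z\hat W_{2k+1}$.
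\end{proof}

\begin{prop}\label{prop:leading}
The element $\bar y$ has at most $k+1$ hairs, and its part with $k+1$ hairs is
\[
\pm\,\mu(a)\binom{2k}{k}^{-1}\xi_k .
\]
\end{prop}
\begin{proof}
By \eqref{eq:defy} the part of $\bar y$ with $r+1$ hairs has defect $2(k-r)$. So $r\leq k$, and we have to compute the part of defect $0$.

The defect of $a$ is $2k-1>0$. By Lemma \ref{lem:b}, the part of $a-b$ of defect $0$ is $\pm\mu(a)w$. Modulo graphs of positive defect $P$ acts as $N+J_2'$. The element $(J_2')^jw$ has $2k+1-j$ hairs, of which $2k+1-2j$ have colour $z$. Therefore
\[
R\,(N+J_2')^{-1}w=\sum_{j=0}^k(-1)^j\frac{(2k-j)!}{(2k+1)!}\,R\,(J_2')^jw ,
\]
and only the term $j=k$ is free of $z$-hairs.

The operators $R$ and $J_2'$ commute. The monomial $w$ is invariant under rotations, so
\[
Rw=-(2k+1)\,\phi_{01}\cdots\phi_{2k,0}\,\omega_0\,z_1\cdots z_{2k}
=-(2k+1)\,\beta_{2k,1}\,\phi_{12}\cdots\phi_{2k-1,2k}\,z_1\cdots z_{2k}.
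\]
The operator $J_2'$ replaces a pair $z_iz_j$ by $\beta_{ij}$ in all possible ways. Hence $(J_2')^k(z_1\cdots z_{2k})=k!\,\Pf(\beta_{ij})$, and $R(J_2')^kw=-(2k+1)\,k!\,\xi_k$. Multiplying by $k!/(2k+1)!$ gives the claim.
\end{proof}

\subsection{From beads to odd graphs}\label{ss:pi}
To detect $\xi_k$ we map graphs with as many hairs as loops to the odd complex $\GC_1$. The idea is that $g$ beads can span the top exterior power of the first cohomology of a $g$-loop graph, and this line is the difference between the even and the odd orientation. Compare \cite{TW2} and \cite{CV}. We write $\vartheta_i$ and $\psi_{ij}=-\psi_{ji}$ for the vertices and edges of $\GC_1$. The former are odd and the latter are even.

Call a graph in $\HGC_{-1,0}$ \emph{regular} if all its hairs are on beads and no two beads are adjacent. Let $C$ be the set of hairless vertices of a regular graph $\Gamma$. Then $\Gamma$ is a product of $h$ factors $\beta_{ij}$ and of $|C|-1+g-h$ factors $\phi_{ij}$, with $i,j\in C$. The substitution
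\[
\beta_{ij}\mapsto\psi_{ij},\qquad \phi_{ij}\mapsto\psi_{ij}\,(\vartheta_i-\vartheta_j)
\]
respects parities and the symmetry in $i,j$. Let $M(\Gamma)$ be its result.

\begin{defi}
For a graph $\Gamma$ with $h=g$, put $\pi(\Gamma)=\vartheta_c\,M(\Gamma)$ if $\Gamma$ is regular, where $c\in C$ is arbitrary. Otherwise put $\pi(\Gamma)=0$.
\end{defi}

The differences $\vartheta_i-\vartheta_j$ span a space of dimension $|C|-1$, and $M(\Gamma)$ contains $|C|-1$ of them. So $M(\Gamma)$ is annihilated by every difference, and $\pi(\Gamma)$ does not depend on $c$. It is a multiple of $\prod_{i\in C}\vartheta_i$, and hence an element of $\GC_1$.

\begin{prop}\label{prop:xi}
The element $\xi_k$ is not $\delta$-exact.
\end{prop}
\begin{proof}
A primitive of $\xi_k$ would have $h=g$ and defect $1$. By Lemma \ref{lem:pi}, $\pi\delta=-\delta\pi$ on such elements. So it is enough to show that
\begin{equation}\label{eq:pixi}
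\pi(\xi_k)=-\vartheta_1\cdots\vartheta_{2k}\;\psi_{12}\psi_{23}\cdots\psi_{2k,1}\,\Pf(\psi_{ij})
\end{equation}
is not exact in $\GC_1$. By Lemma \ref{lem:so3} the weight system of $\mathfrak{so}_3$, which vanishes on exact elements, takes the value $\pm2\,(2k+1)!!$ on it.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1) we have $E_{k+1}(f)=0$. Hence $\dim E_k(f)$ is twice the rank of $d_k$. By Proposition \ref{prop:bound} the image of $d_k$ is spanned by classes $[a]$ of cocycles with one hair and $2k+2$ vertices. If $\mu(a)=0$, then $\bar y$ has at most $k$ hairs by Proposition \ref{prop:leading}, so $[a]=0$ in $E_k$. Since $\mu$ is linear, the rank of $d_k$ is at most one.

Now take $a=\chi\gamma_{2k+1}$, for which $\mu(a)\neq0$. The equation $(\delta+\Delta)\bar y=a$ and Proposition \ref{prop:leading} show that $\xi_k$ survives to $E_k$, and that
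\[
d_k[\xi_k]=\pm\binom{2k}{k}\mu(a)^{-1}\,[a].
\]
The class $[\xi_k]$ is non-zero in $E_1$ by Proposition \ref{prop:xi}. It has defect $0$, so it is never hit, and it is still non-zero in $E_k$. As $E_{k+1}(f)=0$, we must have $d_k[\xi_k]\neq0$.
\end{proof}

\section{Hairy complex, even edges and odd hairs}\label{s:odd}

In this section $n=1$ and we keep the hairless graphs. Fix the number of vertices $v$, and let $\mathcal H$ be the part of $H(\GC_1\oplus\HGC_{-1,1},\delta)$ with $v$ vertices. We compare $\Delta$ with $\chi$ on $\mathcal H$. On the level of chains these two differentials were combined in \cite{SED}.

Hairs are now odd, so a vertex $i$ carries at most one hair and has $\nu_i\geq2$ edges. In particular $g\geq1$. The following lemma is a form of the degeneration result of \cite{TW2} mentioned in the introduction.

\begin{lemma}\label{lem:chi}
The operators $\Delta$ and $\chi$ induce anticommuting differentials on $\mathcal H$. The cohomology $H(\mathcal H,\chi)$ is at most one-dimensional.
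\end{lemma}
\begin{proof}
Put $K=\sum_i(\nu_i-2)\,\partial/\partial\omega_i$. It preserves the valence condition, because a hair on a trivalent vertex is removed with coefficient $0$.

By \eqref{eq:delta}, $\delta$ is the sum of those splittings in which each of the two vertices receives at least one of the old edges. This condition does not involve hairs. Since $s_x$ sends $\sum_i\omega_i$ to the corresponding sum over $V\cup\{*\}$, the operator $\chi$ anticommutes with $\delta$. When $x$ is split, the numbers $\nu-2$ of the two resulting vertices add up to $\nu_x-2$, so $K$ anticommutes with $\delta$ too. By Lemma \ref{lem:d2}, so does $\Delta$. Furthermore $\chi^2=\Delta^2=0$, and
\[
\Delta\chi+\chi\Delta=\sum_{i\neq j}\phi_{ij}=0,\qquad K\chi+\chi K=\sum_i(\nu_i-2)=2g-2 .
\]
So $(\mathcal H,\chi)$ is acyclic in loop orders $g\geq2$. In loop order $1$ there is at most one graph, namely the cycle with $v$ vertices and $v$ hairs.
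\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Grade $(\mathcal H,\Delta+\chi)$ by $2g+h$. Both parts of the differential have degree $1$, and each degree is finite-dimensional. The spectral sequence on the loop order starts with $\chi$. By Lemma \ref{lem:chi} and its proof, $H(\mathcal H,\Delta+\chi)$ is at most one-dimensional and sits in degree $v+2$.

Now consider the spectral sequence on the weight, which starts with $\Delta$. We claim that $\Delta$ vanishes on the one-hair part of $\mathcal H$. Let $a$ be a one-hair $\delta$-cocycle. Theorem \ref{thm:old} gives an element $y$ with $(\delta+\Delta)y=a+c$, where $c$ is hairless. Applying $\delta+\Delta$ again gives $\Delta a=-\delta c$, as claimed. Therefore $H(\mathcal H,\Delta)$ is the direct sum of the parts of $H(\GC_1)$ and of $E_2$ with $v$ vertices.

A later differential raises the weight by some $s\geq1$ and raises $2g+h$ by $1$. So it changes $(g,h)$ to $(g+1-s,\,h+2s-1)$. In particular it never hits a hairless class. Hence
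\[
\dim H(\GC_1)^{g,v}\leq\sum_{s=1}^{g}\dim E_2^{\,g+1-s,\,2s-1,\,v}+\begin{cases}1&\text{if }v=2g-2,\\0&\text{otherwise.}\end{cases}
\]
The term with index $s$ has weight $g+s-1$. Summing over $v$ gives the inequality of the theorem.

The last assertion follows from a theorem of Borinsky \cite[Theorems 1.2 and 1.4]{Bor}: for $0<C<(2\pi e)^{-1}$ we have $\dim H(\GC_1^{g\text{-loop}})>(Cg)^g$ for all but finitely many even $g$.
\end{proof}

\appendix

\section{Standard techniques}\label{app:standard}

In this appendix hairs may have arbitrary colours. Note that a complex $(\,\cdot\,,\delta)$ of graphs with $h$ coloured hairs is a direct summand of the complex with $h$ numbered hairs, being its space of coinvariants under a finite group acting with signs.

\begin{lemma}\label{lem:trees}
The $\delta$-cohomology of at least trivalent trees with $h\geq3$ hairs is concentrated in defect $0$, that is, in $v=f-1$. If all hairs except possibly one have the same colour, it vanishes for $h\geq4$.
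\end{lemma}
\begin{proof}
Number the hairs and take one of them as the root. The resulting complex is the cobar construction of the commutative cooperad. By Koszul duality \cite{GK} its cohomology lies in the trivalent part and is the Lie operad in arity $h-1$. If the other hairs are given the same colour, we obtain the part of length $h-1$ of a free Lie superalgebra on one generator. This is zero for $h-1\geq3$. If the root has that colour too, we obtain a direct summand of it.
\end{proof}

The next proof follows \cite{LV} and \cite{SW}. The case without passive hairs is \cite[Theorem 1]{DGC2}.

\begin{proof}[Proof of Proposition \ref{prop:Y}]
Let $\G$ be spanned by graphs on $V\cup\{\infty\}$ that are connected when $\infty$ is included, in which the vertices of $V$ are at least trivalent, and in which $\infty$ may also carry passive hairs. Here $V$ may be empty. The differential is the sum of all splittings, including those of $\infty$, that leave the ordinary vertices at least trivalent. Removing $\infty$ identifies $\G$ with the graded symmetric algebra
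\[
\G=\Sym(\Y_U\oplus\K U),
\]
where $\K U$ stands for the hairs on $\infty$.

Let $\epsilon$ be the number of all edges, including those to $\infty$, minus $|V|$. Let $p$ be the number of passive hairs. Both numbers are additive under products and are preserved by the differential. On $\Y_U$ the number $\epsilon$ is the excess. Since $|V|\leq2\epsilon+p$, the part with given $(\epsilon,p)$ is finite-dimensional.

We first show that $\G$ is acyclic for $\epsilon\geq1$. In this case $\infty$ has at least one edge. Write $\G=\G'\oplus\G''$, where $\infty$ has valence $1$ in $\G'$ and valence at least $2$ in $\G''$. Then $\G'$ is a subcomplex. The component $\G''\to\G'$ of the differential moves everything attached to $\infty$ to the new vertex. It is bijective, with inverse given by contracting the only edge at $\infty$. So $\G$ is the cone of an isomorphism.

Now filter $\G$ by the number of factors. A splitting of $\infty$ that moves edges or hairs from different factors merges these factors. All other splittings act within one factor. So the first page is $\Sym\big(H(\Y_U)\oplus\K U\big)$.

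Suppose that the proposition fails. Take the lexicographically smallest $(\epsilon,p)$ with $\epsilon\geq1$ for which $H(\Y_U)$ is non-zero. Every factor of excess $0$ has a passive hair. Therefore a product of two or more factors with total bidegree $(\epsilon,p)$ contains a factor of positive excess and of smaller bidegree, and so it vanishes. Hence in bidegree $(\epsilon,p)$ the first page consists of $H(\Y_U)$ alone, in a single filtration degree. It survives, which contradicts the acyclicity of $\G$.
\end{proof}

The bound $v\geq f-1$ for all $g$ can be found in \cite{BW}, and for the one-hair case see also \cite{NW}. We need the following sharper form.

\begin{lemma}\label{lem:vanishing}
Suppose that the $\delta$-cohomology of connected, at least trivalent graphs with $g\geq1$ loops, $h\geq1$ coloured hairs and $v$ vertices is non-zero. Then $v\geq f$. If $h\leq2$ and $f\geq3$, then $v\geq f+1$.
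\end{lemma}
\begin{proof}
We use induction on $g$, for all $h$ at once, and we may assume that the hairs are numbered. Give one hair the colour $z$ and the other hairs distinct passive colours. Our complex then lies in $\Y_U$, in excess $g\geq1$.

The spectral sequence of $\Y_U$ on the number of $z$-hairs has first page $H(\Y_U,\delta)$, and by Proposition \ref{prop:Y} it converges to zero in this excess. Classes with one $z$-hair support no differentials, so they must be hit. Hence there is non-zero $\delta$-cohomology with $v-1$ vertices, the same weight, the same passive hairs, and loop order $g'<g$.

If $g'\geq1$, then $v-1\geq f$ by induction. If $g'=0$, then $v-1=f-1$ by Lemma \ref{lem:trees}. In the latter case, if $h\leq2$, the trees in question have $f+1$ hairs of which at most one is passive. By Lemma \ref{lem:trees} this is impossible for $f\geq3$.
\end{proof}

\section{Technical results}\label{app:technical}

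\subsection{The total differential}
\begin{lemma}\label{lem:d2}
We have $d^2=0$ on $\X_n$, even before hairless graphs are set to zero. In particular $\delta$ and $\Delta$ anticommute on $\GC_n\oplus\HGC_{-1,n}$.
\end{lemma}
\begin{proof}
Write $z_i=\phi_{i\infty}$ and $Q=\Delta+Z$. Then $Q$ is the odd derivation with $Q\omega_i=\sum_{j}\phi_{ij}$, where $j$ runs over $(V\cup\{\infty\})\setminus\{i\}$. Clearly $Q^2=0$. We also know that $(\delta+J)^2=0$. It remains to show that $Q$ anticommutes with $\delta+J$. We check this on all graphs, without conditions on valences or connectivity.

Put $s_\infty=e^\tau$. Since $z_*\phi_{i*}=-\phi_{*i}z_*$, formula \eqref{eq:delta} gives $\delta+J=S-A$, where
\[
S=\tfrac12\sum_{x\in V}\theta_*\phi_{*x}s_x+\theta_*\phi_{*\infty}s_\infty,\qquad
A=\theta_*\sum_{x\in V\cup\{\infty\}}\phi_{*x}+\theta_*\sum_{x\in V}\phi_{*x}\,\omega_*\pd{\omega_x}.
\]
The maps $Qs_x$ and $s_xQ$ agree on all generators except $\omega_x$, on which they differ by $\phi_{x*}+\phi_{*x}$. This difference is zero for $n=1$, and it is annihilated by $\phi_{*x}$ for $n=0$. As $\theta_*\phi_{*x}$ is odd, we get $QS+SQ=0$.

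Let $I$ be the even operator that adds an isolated vertex with a hair, that is, multiplication by $\theta_*\omega_*$. In $QI-IQ$, the derivation $Q$ either connects the new hair to an old vertex or to $\infty$, or it connects an old hair to $*$. This gives $QI-IQ=(-1)^nA$. Since $Q^2=0$, it follows that $QA+AQ=0$.

The last assertion is obtained by setting all $z$-hairs to zero.
\end{proof}

\subsection{Results for Proposition \ref{prop:xi}}
\begin{lemma}\label{lem:pi}
If $\Gamma\in\HGC_{-1,0}$ is a graph with $h=g$ and defect $1$, then $\pi(\delta\Gamma)=-\delta\pi(\Gamma)$.
\end{lemma}
\begin{proof}
Let $x$ be the $4$-valent vertex, which is the only vertex that can be split. If $\Gamma$ has two adjacent beads, or a hair away from $x$ that is not on a bead, then so does every term of $\delta\Gamma$, and both sides vanish. Otherwise there are three cases.
\begin{enumerate}
\item The vertex $x$ has no hair. Then $\Gamma$ and all terms of $\delta\Gamma$ are regular. The new edge $\phi_{*x}$ contributes the factor $\psi_{*x}(\vartheta_*-\vartheta_x)$. In its presence we may replace $\vartheta_*$ by $\vartheta_x$ in all other factors. Taking $c=x$, we get
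\[
\pi(\phi_{*x}s_x\Gamma)=\vartheta_x\,\psi_{*x}(\vartheta_*-\vartheta_x)\,s_xM(\Gamma)=-\vartheta_*\psi_{*x}\,s_x\pi(\Gamma).
\]
The terms with two trivalent vertices correspond to each other, so the claim follows.

\item The vertex $x$ has one hair. Then $\pi(\Gamma)=0$. Write $\Gamma=\omega_x\Gamma'$, so that
\[
\delta\Gamma=\sum_j\beta_{xj}\,\frac{\partial\Gamma'}{\partial\phi_{xj}},
\]
where $j$ runs over the three neighbours of $x$. The terms in which $j$ is a bead are not regular. The derivative $\partial/\partial\vartheta_x$ sends $\psi_{xj}(\vartheta_x-\vartheta_j)$ to $\psi_{xj}$, which is the image of $\beta_{xj}$. So the remaining terms give
\[
\pi(\delta\Gamma)=\vartheta_c\,\frac{\partial M(\Gamma')}{\partial\vartheta_x}.
\]
The graph $\Gamma'$ is regular and has $h=g-1$. Hence $M(\Gamma')$ contains $|C|$ differences $\vartheta_i-\vartheta_j$, and it is zero.

\item The vertex $x$ has at least two hairs. Then $\Gamma$ is not regular. Every term of $\delta\Gamma$ has a vertex with two hairs or two adjacent beads, so both sides vanish.\qedhere
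\end{enumerate}
\end{proof}

We recall the weight system of $\mathfrak{so}_3$ \cite{BN} in our notation. Given a trivalent graph in $\GC_1$, introduce odd variables $\eta^1_\alpha,\eta^2_\alpha,\eta^3_\alpha$ for each half-edge $\alpha$. Replace a vertex $\vartheta_i$ with half-edges $\alpha,\alpha',\alpha''$ by
\[
\sum_{a,b,c}\varepsilon_{abc}\,\eta^a_\alpha\eta^b_{\alpha'}\eta^c_{\alpha''},
\]
which does not depend on the order of the half-edges. Replace an edge $\psi_{ij}$, with halves $\alpha$ at $i$ and $\alpha'$ at $j$, by the operator $\sum_a\partial/\partial\eta^a_{\alpha'}\;\partial/\partial\eta^a_{\alpha}$. Applying all edge operators to the product of the vertices gives a number.

This functional vanishes on $\delta$-exact elements. Indeed, the three splittings of a $4$-valent vertex add up to a multiple of the polarization of $\sum\varepsilon_{abe}\varepsilon_{cde}\,\eta^a\eta^b\eta^c\eta^d$, which is zero by the Jacobi identity.

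\begin{lemma}\label{lem:so3}
The value of this weight system on \eqref{eq:pixi} is $\pm2\,(2k+1)!!$.
\end{lemma}
\begin{proof}
Let $T_b$ be the matrix $(\varepsilon_{abc})_{a,c}$, and let $\eta^a_i$ be the variables of the half-chord at the vertex $i$. Applying the operators of the edges of the circle gives
\[
\pm\sum_{a_1,\dots,a_{2k}}\tr\big(T_{a_1}\cdots T_{a_{2k}}\big)\,\eta_1^{a_1}\cdots\eta_{2k}^{a_{2k}} .
\]
Now apply the Pfaffian of the chord operators. The sign of a matching in the Pfaffian cancels the sign of reordering the odd variables. So $\eta_1^{a_1}\cdots\eta_{2k}^{a_{2k}}$ is sent to the number of perfect matchings of $\{1,\dots,2k\}$ in which matched indices $a_i$ agree.

By Wick's formula the result is, up to sign, the expectation of $\tr\big((t_1T_1+t_2T_2+t_3T_3)^{2k}\big)$ for a standard Gaussian vector $t\in\mathbb R^3$. The matrix $\sum_b t_bT_b$ has eigenvalues $0$ and $\pm\sqrt{-1}\,|t|$, so the trace is $2(-1)^k|t|^{2k}$. The expectation of $|t|^{2k}$ is $3\cdot5\cdots(2k+1)$.
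\end{proof}

\end{document}
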